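\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\tle}{\trianglelefteq}

\begin{document}

\title[Real zeros of Jacobi--Stirling descent polynomials]
{Real zeros of Jacobi--Stirling descent polynomials: a short proof of the Ma--Wang theorem, and the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gessel, Lin and Zeng conjectured that the Jacobi--Stirling descent polynomials $A_{k,i}$ are real-rooted. Ma and Wang proved this for $i\in\{1,2,3,k-2,k-1\}$ by five separate inductions. We deduce their theorem, including its weighted form and its strict interlacing relations, from one monotonicity lemma and a count of letters. By a separate argument we then prove the conjecture for all $k$ and $i$.
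\end{abstract}
\maketitle

\section{Introduction}

Order the letters by $\bar1<1<\bar2<2<\cdots<\bar k<k$, and let $S\subseteq\{\bar1,\dots,\bar k\}$. A \emph{Jacobi--Stirling permutation} of the multiset $\{\bar1,1,1,\dots,\bar k,k,k\}\setminus S$ is an arrangement in which, for each $j$, all letters between the two copies of $j$ are larger than $j$. Let $A_{k,S}(x)=\sum_w x^{\operatorname{des}w}$, summed over these permutations, where $\operatorname{des}w$ counts the positions $r$ with $w_r>w_{r+1}$. Put
\[
A_{k,i}(x)=\sum_{|S|=i}A_{k,S}(x).
\]
Gessel, Lin and Zeng \cite[Theorems 1 and 2]{GLZ} showed that $xA_{k,i}(x)/(1-x)^{3k-i+1}$ is the generating function, over $n\ge0$, of the coefficient of $z^i$ in the Jacobi--Stirling number $\mathrm{JS}(n+k,n;z)$.

\subsection*{Previous results}
It was observed in \cite{GLZ} that each $A_{k,S}$ is real-rooted, by a theorem of Brenti, and conjectured that each $A_{k,i}$ is too \cite[Conjecture 15]{GLZ}. The observation settles $i=0$ and $i=k$.

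The best result we know of is due to Ma and Wang \cite[Theorem 2 and Corollary 2]{MW}. For $i\in\{1,2,3,k-2,k-1\}$ they show that every nonzero nonnegative combination of the $A_{k,S}$ with $|S|=i$ has only simple negative zeros, which strictly interlace those of an explicit polynomial. They prove two interlacing-preservation statements, using partial fractions and differential identities, and then run a separate induction for each of the five families. They leave $i=4$ open. (Their results on binomial expansions and top-heaviness are independent of this theorem and are not treated here.)

\subsection*{Statements}
Write $f\prec g$ if $\deg g=\deg f+1$, both polynomials have only simple negative zeros, and $f$ has a zero strictly between any two consecutive zeros of $g$. As in \cite{MW}, let
\[
D_\ell f=(1+\ell x)f+x(1-x)f'.
\]
For a sequence $L=(L_1,\dots,L_d)$ put $P_L=D_{L_d}\cdots D_{L_1}1$, with $P_L=1$ if $d=0$. Note that $P_L(0)=1$. Let
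\[
U_n=P_{(1,3,4,6,\dots,\lfloor 3n/2\rfloor)},\qquad V_n=P_{(2,4,6,\dots,2n)}.
\]

\begin{theorem}[Ma--Wang]\label{A}
Let $k\ge1$, $0\le i\le k$ and $d=2k-i-1$. Let $F=\sum_{|S|=i}c_SA_{k,S}$, where the $c_S\ge0$ are not all zero.
\begin{enumerate}
\item If $i\le3$, then $F\prec U_{d+1}$.
\item If $i\ge k-2$ and $d\ge1$, then $V_{d-1}\prec F$.
\end{enumerate}
In both cases $F$, and in particular $A_{k,i}$, has only simple negative zeros.
\end{theorem}

\begin{theorem}\label{B}
The polynomial $A_{k,i}$ is real-rooted for all $k\ge1$ and $0\le i\le k$.
\end{theorem}

\subsection*{What is new}
Section~\ref{short} is a complete proof of Theorem~\ref{A} that uses nothing beyond the intermediate value theorem. Instead of carrying interlacing through the recurrence, we carry the coordinatewise order on zeros, which requires only a termwise comparison of two sums. It follows that \emph{interlacing sequences $L$ give interlacing polynomials $P_L$}. The five inductions of \cite{MW} are then replaced by the two lines \eqref{c1} and \eqref{c2}. The insertion recurrence and the comparison polynomials come from \cite{GLZ,MW}, but no result of those papers is assumed.

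Theorem~\ref{B} is the full conjecture of Gessel, Lin and Zeng, and to our knowledge it is new. It concerns the unweighted sum only. It is proved in Section~\ref{full}, which is not needed for Theorem~\ref{A}.

\section{A short proof of Theorem~\ref{A}}\label{short}

If $f$ has only simple negative zeros, list them as $\xi_1(f)>\xi_2(f)>\cdots$. Put $\xi_0(f)=0$, and $\xi_r(f)=-\infty$ for $r>\deg f$. Write $f\le g$ if $\xi_r(f)\le\xi_r(g)$ for all $r$.

Part (a) of the next lemma is standard (it is also \cite[Lemma 2]{MW}). Part (b) adapts the classical proof that the critical points of a real-rooted polynomial increase with its zeros.

\begin{lemma}\label{mono}
Let $f$ and $g$ have only simple negative zeros, and let $\ell>\deg f$ and $\ell'>\deg g$.
\begin{enumerate}
\item[(a)] $f\prec D_\ell f$.
\item[(b)] If $f\le g$ and $\ell\le\ell'$, then $D_\ell f\le D_{\ell'}g$. If moreover $\deg f<\deg g$, then $\xi_r(D_\ell f)<\xi_r(D_{\ell'}g)$ for $1\le r\le\deg f+1$.
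\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n=\deg f$, and consider
\[
R_{f,\ell}(x)=\frac{D_\ell f(x)}{x(1-x)f(x)}=\frac1x+\frac{\ell+1}{1-x}+\sum_{s\ge1}\frac1{x-\xi_s(f)},
\]
where the terms with $s>n$ are $0$. On each interval $I_r(f)=(\xi_r(f),\xi_{r-1}(f))$, $1\le r\le n+1$, this function is positive near the left end and negative near the right end. (At $-\infty$ it is asymptotic to $(n-\ell)/x>0$.) So $D_\ell f$ has a zero in each $I_r(f)$. Since $\deg D_\ell f\le n+1$, these are all its zeros and they are simple.

(b) Let $u=\xi_r(D_\ell f)\in I_r(f)$. If $u\le\xi_r(g)$, then $u<\xi_r(D_{\ell'}g)$ by (a). Otherwise $u$ also lies in $I_r(g)$, because $u<\xi_{r-1}(f)\le\xi_{r-1}(g)$. For each $s$, the points $\xi_s(f)\le\xi_s(g)$ then lie on the same side of $u$, so
\[
\frac1{u-\xi_s(f)}\le\frac1{u-\xi_s(g)}.
\]
Hence $R_{g,\ell'}(u)\ge R_{f,\ell}(u)=0$. On $I_r(g)$ the function $R_{g,\ell'}$ passes from positive to negative at its only zero $\xi_r(D_{\ell'}g)$, so $u\le\xi_r(D_{\ell'}g)$. If $\deg g>n$, the term $s=n+1$ makes the inequality strict.
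\end{proof}

\begin{lemma}\label{seq}
Let $L=(L_1,\dots,L_d)$ and $M=(M_1,\dots,M_{d+1})$ satisfy $M_m\ge m$ for all $m$, and
\[
M_1\le L_1\le M_2\le\cdots\le L_d\le M_{d+1}.
\]
Then $P_L\prec P_M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{mono}(a), all polynomials that occur have only simple negative zeros. Let $M'=(M_1,\dots,M_d)$. For $1\le r\le d$ we have
\[
\xi_{r+1}(P_M)<\xi_r(P_{M'})\le\xi_r(P_L)<\xi_r(P_M).
\]
The first inequality is Lemma~\ref{mono}(a). For the second, start from $1\le1$ and apply Lemma~\ref{mono}(b) with the parameters $M_m\le L_m$, for $m=1,\dots,d$. For the third, start from $1\le D_{M_1}1$ and apply it with the parameters $L_m\le M_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $|S|=i$. List the blocks $\bar1,\,11,\,\bar2,\,22,\dots,\bar k,\,kk$ and omit those in $S$, which leaves $d+1$ blocks. Each Jacobi--Stirling permutation arises exactly once by inserting these blocks in order, each into an arbitrary gap of the current word. If that word has length $\ell$ and $h$ descents, then $h+1$ gaps (the descents and the right end) keep the number of descents, and the other $\ell-h$ gaps raise it by one. Since $D_\ell x^h=(h+1)x^h+(\ell-h)x^{h+1}$, we get
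\begin{equation}\label{AP}
A_{k,S}=P_{(L_1,\dots,L_d)},\qquad L_m=\text{the total length of the first $m$ blocks}\ \ge m.
\end{equation}
If the first $m$ blocks consist of $b$ barred letters and $p$ pairs, then
\[
L_m=\frac{3m+p-b}2=2m-b,\qquad -1\le p-b\le i,\qquad 0\le b\le k-i.
\]
As $L_m$ is an integer, this gives
\begin{align}
\lfloor 3m/2\rfloor\le L_m&\le\lfloor 3(m+1)/2\rfloor&&\text{if } i\le3,\label{c1}\\
L_m\le 2m&\le L_{m+1}&&\text{if } i\ge k-2.\label{c2}
\end{align}
By Lemma~\ref{seq}, $A_{k,S}\prec U_{d+1}$ in the first case and $V_{d-1}\prec A_{k,S}$ in the second.

Every $A_{k,S}$ equals $1$ at $0$. So in the first case all the $A_{k,S}$ have the same alternating signs at the $d+1$ zeros of $U_{d+1}$. In the second case they have the same alternating signs at $0$, at the $d-1$ zeros of $V_{d-1}$, and near $-\infty$. The combination $F$ inherits these signs, so it has a zero in each of the $d$ intervening intervals. Since $\deg F\le d$, the theorem follows.
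\end{proof}

By \eqref{AP}, for $i=1,2,3$ the polynomial $U_{d+1}$ is $A_{k,0}$, $D_{3k-3}A_{k-1,0}$, $A_{k-1,0}$ respectively. For $i=k-1,k-2$ the polynomial $V_{d-1}$ is $A_{k,k}$, $A_{k+1,k+1}$ respectively. Thus Theorem~\ref{A} contains all five interlacing relations of \cite[Corollary 2]{MW}.

\section{Proof of the full conjecture}\label{full}

We collect the $A_{k,i}$ with a fixed value of $2k-i$, after a change of variable, into one polynomial $Q_m(y,v)$. We show that it is real-rooted in $y$ for every real $v$, and then extract its coefficients.

\subsection{A three-term recurrence}
Put $A_{0,0}=1$, and $A_{k,i}=0$ unless $0\le i\le k$. Splitting \eqref{AP} according to whether $\bar k\in S$ gives
\[
A_{k,i}=D_{3k-i-2}\bigl(A_{k-1,i-1}+D_{3k-i-3}A_{k-1,i}\bigr)\qquad(k\ge1).
\]
Let
\[
y=\frac1{1-x},\qquad T=x\frac d{dx}=y(y-1)\frac d{dy},\qquad F_{k,i}=\frac{xA_{k,i}(x)}{(1-x)^{3k-i+1}}.
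\]
Since $T\bigl(xf/(1-x)^{\ell+1}\bigr)=x\,D_\ell f/(1-x)^{\ell+2}$, the recurrence becomes
\[
F_{k,i}=yT\bigl(F_{k-1,i-1}+TF_{k-1,i}\bigr).
\]
Here $F_{0,0}=y-1$. As $T$ kills constants, we may and do redefine $F_{0,0}=y$. By induction, for $0\le i\le k$, $F_{k,i}$ is a polynomial in $y$ of degree $3k-i+1$ with positive leading coefficient. Define
\[
Q_m=\sum_{0\le j\le m/2}v^jF_{m-j,\,m-2j},\qquad Q_{-1}=0.
\]
Then $Q_0=y$, and for $m\ge0$,
\begin{equation}\label{rec}
Q_{m+1}=yTG_m,\qquad\text{where}\quad G_m=Q_m+vTQ_{m-1}.
\end{equation}
For each real $v$, both $Q_m$ and $G_m$ have degree $2m+1$ in $y$, have positive leading coefficient, and vanish at $y=0$.

\subsection{Standard facts}
Let $\HH$ be the open upper half-plane. Let $f$ and $g$ be real-rooted with positive leading coefficients, and let $N_f(s)$ be the number of zeros of $f$ in $(s,\infty)$, with multiplicity. Write $f\ll g$ if $N_g-N_f$ takes only the values $0$ and $1$; this is weak interlacing. Call $f$ and $g$ \emph{compatible} if all their nonzero nonnegative combinations are real-rooted.

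\begin{enumerate}
\item[(F1)] $f\ll g$ if and only if $\operatorname{Im}(g/f)\ge0$ on $\HH$. In that case $f/g$ is nonincreasing on each real interval free of poles, and, for nonconstant $f$, also $f'\ll g'$ (Markov's lemma). These facts are classical; see \cite[Chapter 6]{RS} and \cite{Fisk}.
\item[(F2)] $f$ and $g$ are compatible if and only if $|N_f-N_g|\le1$ everywhere \cite[Section 3]{CS}.
\item[(F3)] If $f$ and $g$ are compatible, then $N_{f+g}(s)\in\{N_f(s),N_g(s)\}$ for all $s$.
\end{enumerate}

To prove (F3), we may assume by right-continuity that none of $f$, $g$, $f+g$ vanishes at $s$. For $0\le\lambda\le1$, the zeros of $(1-\lambda)f+\lambda g$ are real, uniformly bounded above, and move continuously (one may escape to $-\infty$). At most one value of $\lambda$ gives a zero at $s$. So the number of zeros in $(s,\infty)$ is constant for $\lambda\in[0,\frac12]$ or for $\lambda\in[\frac12,1]$.

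\subsection{An order on negative zeros}
Let $\cR$ be the set of real-rooted polynomials in $y$ that have positive leading coefficient and vanish at $0$. Let $\cW$ be the set of all compositions, including the identity, of the three operators
\[
E=y\frac d{dy},\qquad\text{multiplication by }y,\qquad\text{multiplication by }y-1.
\]
In particular $T=(y-1)E\in\cW$. By Rolle's theorem and (F1), each $W\in\cW$ maps $\cR$ to itself and preserves both compatibility and $\ll$.

For $f,g\in\cR$, write $f\tle g$ if
\[
N_{Wf}(s)\le N_{Wg}(s)\qquad\text{for all }W\in\cW\text{ and all }s<0.
\]
This relation is reflexive and transitive, ignores positive scalar factors, and is preserved by $\cW$. We have $h\tle yh$, because $h\ll yh$. Applying (F3) to $Wf$ and $Wg$ gives:

\begin{enumerate}
\item[(F4)] If $f,g\in\cR$ are compatible, then a common upper (or lower) bound of $f$ and $g$ for $\tle$ is also an upper (or lower) bound of $f+g$.
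\end{enumerate}

\begin{lemma}\label{comm}
For every $h\in\cR$ we have $T(yh)\tle yTh$.
\end{lemma}

\begin{proof}
We have $T(yh)=y(y-1)(h+Eh)$ and $yTh=y(y-1)Eh$. By Rolle's theorem and (F2), $h$ and $Eh=yh'$ are compatible. So by (F4) it suffices to show that $h\tle Eh$.

Fix $W\in\cW$ and put $f=Wh$ and $g=WEh$. These are compatible. Suppose that $N_f(s)>N_g(s)$ for some $s<0$. By (F2), $N_f-N_g=1$ on a maximal interval of the form $[s,\beta)$. On that interval $g/f<0$ away from the zeros of $fg$. At $\beta$, the polynomial $f$ vanishes to higher order than $g$. Hence
\begin{equation}\label{lim}
g/f\to-\infty\qquad\text{as }y\uparrow\beta.
\end{equation}
Let $\mu\ge1$ be the order of $h$ at $0$. Comparing lowest-order terms shows that $g/f\to\mu>0$ as $y\to0$. Therefore $\beta<0$.

Now move $E$ through $W$, using
\[
E(yq)=yEq+yq,\qquad E\bigl((y-1)q\bigr)=(y-1)Eq+(y-1)q+q.
\]
This gives $EW=WE+\delta W+\sum_pW_p$. Here $\delta$ is the number of multiplications in $W$, and the $W_p$ are obtained from $W$ by deleting one factor $y-1$. Thus
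\[
\frac gf=\frac{yf'}f-\delta-\sum_p\frac{W_ph}f.
\]
Since $q\ll(y-1)q$ for every $q\in\cR$, we have $W_ph\ll f$. By (F1), each $W_ph/f$ is bounded above as $y\uparrow\beta$. On the other hand $yf'/f\to+\infty$, because $\beta$ is a negative zero of $f$. So $g/f\to+\infty$, contradicting \eqref{lim}.
\end{proof}

\subsection{Real values of $v$}

\begin{lemma}\label{real}
For every real $v$ and every $m\ge0$, we have $Q_m\in\cR$.
\end{lemma}

\begin{proof}
Whenever $Q_m,G_m\in\cR$, equation \eqref{rec} gives $Q_{m+1}\in\cR$ and
\begin{equation}\label{count}
N_{Q_{m+1}}(s)-N_{TQ_m}(s)=\Delta(s)+\mathbf 1_{s<0},\qquad\text{where}\quad\Delta=N_{TG_m}-N_{TQ_m}.
\end{equation}
Both inductions below start at $m=1$, where they hold because $TQ_0=y(y-1)$ and $Q_1=y\,TQ_0$.

\smallskip
\emph{Case $v\le0$.} We show that $Q_m\in\cR$, that $Q_m$ has no negative zeros, and that $TQ_{m-1}\ll Q_m$.

Assume this for $m$. By (F1), the function $G_m/Q_m=1+v\,TQ_{m-1}/Q_m$ has nonnegative imaginary part on $\HH$. By the open mapping theorem it has no zero there. So $G_m\in\cR$ and $Q_m\ll G_m$, and hence $\Delta\in\{0,1\}$. The polynomial $TQ_m$ has no negative zeros and has the same degree as $TG_m$. Therefore $\Delta(s)=0$ for $s<0$, and $Q_{m+1}$ has no negative zeros. By \eqref{count}, $TQ_m\ll Q_{m+1}$.

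\smallskip
\emph{Case $v>0$.} We show that
\begin{equation}\label{ind}
TQ_{m-1}\text{ and }Q_m\text{ are compatible members of }\cR,\quad\text{and}\quad TQ_{m-1}\tle Q_m.
\end{equation}
By the definition of compatibility and (F4), this implies that
\begin{equation}\label{ind2}
G_m\text{ and }Q_m\text{ are compatible members of }\cR,\quad\text{and}\quad G_m\tle Q_m.
\end{equation}
Statement \eqref{ind2} also holds for $m=0$, since $G_0=Q_0$.

Assume \eqref{ind} for all indices from $1$ to $m$. By \eqref{ind2} and (F2), $|\Delta|\le1$ everywhere and $\Delta(s)\le0$ for $s<0$. So \eqref{count} and (F2) show that $TQ_m$ and $Q_{m+1}$ are compatible. Next,
\[
Q_{m+1}=yTQ_m+v\,yT^2Q_{m-1},
\]
and the two summands are compatible by \eqref{ind}. Each has $TQ_m$ as a lower bound. Indeed $TQ_m\tle yTQ_m$, while Lemma~\ref{comm} and \eqref{ind2} for $m-1$ give
\[
TQ_m=T(y\,TG_{m-1})\tle yT^2G_{m-1}\tle yT^2Q_{m-1}.
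\]
By (F4), $TQ_m\tle Q_{m+1}$. This proves \eqref{ind} for $m+1$.
\end{proof}

\subsection{Extracting coefficients}
The last step is a standard argument from the theory of stable polynomials (see \cite{Wagner} for a survey). We give it in full.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $m=2k-i$, $n=2m+1$ and $J=\lfloor m/2\rfloor$, and write
\[
Q(y,v)=Q_m=\sum_{j=0}^JC_j(y)v^j.
\]
Then $C_{k-i}=F_{k,i}$, and each $C_j$ has degree $n-j$ and leading coefficient $c_j>0$. By Lemma~\ref{real} and Hurwitz's theorem, $C_J=\lim_{v\to\infty}v^{-J}Q(y,v)$ is real-rooted. So is $H(y,1)$, where
\[
H(y,v)=\lim_{\rho\to\infty}\rho^{-n}Q(\rho y,\rho v)=\sum_{j=0}^Jc_jy^{n-j}v^j.
\]
Since all $c_j$ are positive, $H=c_0y^{n-J}\prod_{r=1}^J(y+\lambda_rv)$ with all $\lambda_r>0$.

For $y\in\HH$, the polynomial $v\mapsto Q(y,v)$ has degree exactly $J$, and by Lemma~\ref{real} it has no real zero. The number of its zeros in the open lower half-plane is therefore the same for all $y\in\HH$. The $J$ zeros $-y/\lambda_r$ of $H(y,\cdot)$ lie in that half-plane, and hence so do all zeros of $Q(\rho y,\cdot)$ for large $\rho$. So the number is $J$.

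By the Gauss--Lucas theorem, for $y\in\HH$ and $0\le j\le J$, the polynomial $\partial_v^jQ(y,\cdot)$ has no zeros outside the open lower half-plane. In particular $j!\,C_j(y)=\partial_v^jQ(y,0)\ne0$. Thus the real polynomial $F_{k,i}(y)$ has only real zeros. A nonreal zero $x$ of $A_{k,i}$ would give a nonreal zero $y=1/(1-x)$ of $F_{k,i}$, so $A_{k,i}$ is real-rooted.
\end{proof}

\end{document}
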